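# Exact Low Energy Collective Modes of a Weakly Paired Trapped Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the quadrupole and spin-dipole modes of a Fermi gas in a pancake-shaped harmonic trap from the many-body Hamiltonian, in the limit where the pairing energy $\Delta$ is small compared with the level spacing $\hbar\omega_T$. No mean-field or random-phase approximation is assumed. For every even open-shell atom number, the ground state is a number-projected BCS state and the lowest excitation is a quadrupole mode at exactly $\Delta$, half the energy of a broken pair. This mode exhausts the low frequency quadrupole strength. There is also an exact spin-dipole mode at $\hbar\omega_T+2\Delta$. For large shells we prove that pairing splits the spin-dipole response into two lines, at $\hbar\omega_T+2\Delta$ and $\hbar\omega_T+3\Delta$, and the quadrupole response near $2\hbar\omega_T$ into at most five, and we determine their weights.

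PACS numbers: 03.75.Ss, 05.30.Fk, 67.85.Lm

Shape oscillations are a sensitive probe of pairing in atomic Fermi gases [1]. Experiments can now prepare a definite number of atoms in the ground state of a pancake-shaped microtrap, and they have resolved pair excitations and pair correlations there [2]. In these systems the pairing energy can be made smaller than the spacing $\hbar\omega_T$ of the oscillator shells, so that Cooper pairs form within one shell.

Bruun and Mottelson [3] computed the quadrupole and spin-dipole response of a spherical gas numerically in the random-phase approximation (RPA). For weak pairing they found a new quadrupole response near the pair breaking energy $2\Delta$, which they identified as a precursor of the Goldstone mode at $\sqrt2\,\omega_T$ [4]. They also found that the normal modes near $\omega_T$ and $2\omega_T$ fragment. They left aside both the pattern of this fragmentation and the limit $\Delta\ll\hbar\omega_T$. Later studies have used the RPA and transport theory [5], mean-field and seniority approximations [6], and numerical diagonalization for small atom numbers $N$ [7–9]. In two dimensions, Rontani *et al.* [7] noticed for $N=4$ and $8$ that the lowest excitation energy is close to the odd-even gap, whereas BCS theory and the seniority model give twice that value. To our knowledge, no exact solution for these modes at general $N$ has been given.

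Here we give such a solution for the pancake trap at zero temperature. It is exact in the limit $\Delta/\hbar\omega_T\to0$ at fixed $N$, with energies to first order and strengths to zeroth order. We show that the Hartree field leaves the valence shell degenerate and that the shell has a quasispin symmetry [10]. The ground state and the two quasi particle states then follow by arguments developed for flat bands by Tovmasyan *et al.* [11] and Herzog-Arbeitman *et al.* [12]. We obtain the energies in closed form and prove that no many-body excitation lies below the quadrupole mode. We then treat the modes near $\omega_T$ and $2\omega_T$, which involve several shells and lie outside the flat band theory.

Take atoms in two hyperfine states $\sigma=\uparrow,\downarrow$, with scattering length $a<0$, in a trap with radial frequency $\omega_T$ and axial frequency $\omega_z$. We use units with $\hbar=m=\omega_T=1$. The radial orbitals $(k,l)$ have $k$ quanta along $x$ and $l$ along $y$, and $\Pi_\nu$ projects on the shell $k+l=\nu$. The shells $\nu<n$ form a filled core $|c\rangle$. The valence shell $n$ has $\Omega=n+1$ orbitals and holds $N_v=N-n(n+1)$ atoms. The ideal gas energy is

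$$E_0=\tfrac13n(n+1)(2n+1)+(n+1)N_v .$$

We assume $\omega_z>n+2$, so that the axial motion is frozen for all states considered. To first order in $a$, the interaction is then $g\delta(\mathbf r_1-\mathbf r_2)$ in the plane, with $g=\sqrt{8\pi\omega_z}\,a$. We define $\Delta=|g|/4\pi$.

Degenerate perturbation theory requires only the part $V$ of the interaction that conserves the oscillator energy. Every $s$ state of the planar oscillator has $|\psi(0)|^2=1/\pi$. With the relative coordinate $(\mathbf r_1-\mathbf r_2)/\sqrt2$, two atoms therefore have $V=-2\Delta P$, where $P$ projects on zero relative angular momentum. This projector is familiar from the resonant nonlinear Schrödinger equation [13].

Now rotate the axes by an angle $\varphi$, and let $X_\varphi$ exchange the $x$ coordinates of the two atoms in the rotated frame. This is a reflection of the relative coordinate, which sends $e^{im\theta}$ to $(-1)^me^{2im\varphi}e^{-im\theta}$. Hence $P=\overline{X_\varphi}$, where the bar denotes the average over $0\le\varphi<\pi$. For $N$ atoms we obtain

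$$V=-2\Delta\,\overline{C_x}=-\Delta\,\overline{(C_x+C_y)},\qquad
C_x=\sum_{kk'll'}c^\dagger_{k'l\uparrow}c_{kl\uparrow}\,c^\dagger_{kl'\downarrow}c_{k'l'\downarrow}. \tag{1}$$

The orbitals refer to the frame $\varphi$, and $C_y$ is the corresponding exchange along $y$. We write $K=V+\Delta E_0$.

The measured quantity is the strength function $S(F,\omega)=\sum_i|\langle i|F|0\rangle|^2\delta(\omega-\omega_i)$, where $\omega_i$ is the excitation energy of the state $|i\rangle$. We consider the quadrupole and spin-dipole operators

$$F_Q=\sum_i(x_i^2-y_i^2),\qquad F_D=\sum_i\sigma_ix_i ,\qquad \sigma_i=\pm1 .$$

$F_Q$ excites states with $j=0$ or $2$ additional oscillator quanta, and $F_D$ excites states with $j=1$.

We begin with $j=0$. A term of $C_x$ with $k\ne k'$ moves one atom down into the core and is Pauli blocked. Thus $C_x=\sum_{k=0}^n(n-k+n_{k\uparrow})(n-k+n_{k\downarrow})$, where $n_{k\sigma}$ is the occupation of the valence orbital $(k,n-k)$. The angular average of $\sum_kk\,n_{k\sigma}$ is $(n/2)\sum_kn_{k\sigma}$. It follows that

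$$K=\Delta\,\overline{\sum_k(n_{k\uparrow}-n_{k\downarrow})^2}\;\ge0 . \tag{2}$$

The pair operator $\eta^\dagger=\sum_kc^\dagger_{k,n-k,\uparrow}c^\dagger_{k,n-k,\downarrow}$ is the same in every frame, and it commutes with each term of Eq. (2). For $N_v=2M$, the normalized state

$$|M\rangle\propto(\eta^\dagger)^M|c\rangle$$

is therefore a ground state, with $K=0$. For odd $N_v$, at least one orbital is singly occupied in every frame, so $K\ge\Delta$. Equality holds for $(\eta^\dagger)^Mc^\dagger|c\rangle$. The ground state energy is thus $(1-\Delta)E_0$ for even $N$ and $(1-\Delta)E_0+\Delta$ for odd $N$, which identifies $\Delta$ as the odd-even gap. From now on there are $M$ valence atoms of each spin, with $0<M<\Omega$. Excitation energies are $j$ plus an eigenvalue of $K$.

The operators $\eta$, $\eta^\dagger$ and $N_v$ generate an SU(2) algebra. The $j=0$ eigenstates can therefore be chosen as $(\eta^\dagger)^{M-s}|\psi\rangle$, where $|\psi\rangle$ has $2s$ valence atoms, $\eta|\psi\rangle=0$ and $s\le\min(M,\Omega-M)$. On these states [10]

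$$\eta^\dagger\eta=(M-s)(\Omega+1-M-s).$$

The only state with $s=0$ is $|M\rangle$. The energies for $s=1$ are those of two valence atoms, for which $K=2\Delta(1-P)$.

To diagonalize $P$, regard the pair wave function as an $\Omega\times\Omega$ matrix $A$. Let $\pi_k$ project on the valence orbital $(k,n-k)$ of the frame $\varphi$. Then

$$PA=\overline{\sum_k\pi_k\,\mathrm{Tr}(\pi_kA)} . \tag{3}$$

The shell carries spin $n/2$ under the SU(2) symmetry of the oscillator, with $J_1=(a_x^\dagger a_x-a_y^\dagger a_y)/2$ and $J_3=L_z/2$. The matrices decompose into tensors $T_{Jm}$ with $J=0,\dots,n$. Before averaging, Eq. (3) projects on the matrices that commute with $J_1$ of the rotated frame. There is one such matrix for each $J$, with components $e^{-2im\varphi}d^J_{m0}(\pi/2)$. The average removes the terms with $m\neq m'$, so $T_{Jm}$ is an eigenvector with eigenvalue $d^J_{m0}(\pi/2)^2$.

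This eigenvalue vanishes for odd $J+m$. These states are the spin triplets, which are broken pairs of energy $2\Delta$. For the singlets, put $J=p+q$ and $m=p-q$. The standard value of $d^J_{m0}(\pi/2)$ gives

$$\omega_{pq}=2\Delta\,(1-\beta_p\beta_q),\qquad \beta_p=4^{-p}\binom{2p}{p},\qquad p,q\ge0,\quad 1\le p+q\le n, \tag{4}$$

with angular momentum $L=2(p-q)$. The frequencies do not depend on $N$. The lowest ones are $\Delta$ for $L=\pm2$, $5\Delta/4$ for $L=\pm4$ and $11\Delta/8$ for $L=\pm6$. The lowest monopole lies at $3\Delta/2$.

It remains to exclude lower states with $s\ge2$, which can exist only for $n\ge3$. Let $e^\sigma_{\alpha\beta}=c^\dagger_{\alpha\sigma}c_{\beta\sigma}$ act in the valence shell, and define $\hat\sigma[A]=\sum A_{\alpha\beta}(e^\uparrow_{\alpha\beta}-e^\downarrow_{\alpha\beta})$. Equations (2) and (3) give

$$K=\Delta\sum_a\lambda_a\,\hat\sigma[T_a]^2 .$$

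Here the $T_a$ are orthonormal eigenvectors of $P$ that span the real symmetric matrices, and $\lambda_a=\beta_p\beta_q$ with $p+q\le n$. Completeness reads $\sum_aT_a^{\alpha\beta}T_a^{\gamma\delta}=(\delta_{\alpha\gamma}\delta_{\beta\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma})/2$. With $\alpha$ and $\beta$ summed and $\mathbf S$ the total spin, we also have

$$e^\sigma_{\alpha\beta}e^\sigma_{\beta\alpha}=M(\Omega+1-M),\quad
e^\sigma_{\alpha\beta}e^\sigma_{\alpha\beta}=M,\quad
e^\uparrow_{\alpha\beta}e^\downarrow_{\beta\alpha}=M-\mathbf S^2,\quad
e^\uparrow_{\alpha\beta}e^\downarrow_{\alpha\beta}=\eta^\dagger\eta .$$

Hence $\sum_a\hat\sigma[T_a]^2=M(\Omega+1-M)-\eta^\dagger\eta+\mathbf S^2$, and

$$K\ge\Delta\,\lambda_{\min}\left[s(\Omega+1-s)+\mathbf S^2\right]. \tag{5}$$

For $2\le s\le\Omega/2$ the bracket is at least $2n$. The sequence $4p\beta_p^2$ equals 1 at $p=1$ and increases strictly, since successive terms have the ratio $(2p+1)^2/[4p(p+1)]$. Thus $\beta_p\beta_q\ge1/[2(p+q)]$ for $p,q\ge1$, with equality only at $p=q=1$. Also, $\beta_p\beta_0\ge1/(2\sqrt n)$. For $n\ge3$ we conclude that $\lambda_{\min}>1/(2n)$, and so $K>\Delta$.

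*For every even open-shell $N$, the ground state is therefore unique, and the first excited level is the $L=\pm2$ doublet at energy $\Delta$.* This explains the observation of Ref. [7] at weak coupling and extends it to all $N$.

Within the shell, $F_Q$ acts as $2J_1$, which is a symmetric matrix with $J=1$. Commuting it through $(\eta^\dagger)^M$ replaces one pair by a pair with this wave function, so the doublet is the only low frequency level excited. In the same way, $(x+iy)^L$ with even $L\le2n$ excites only the level $\omega_{L/2,0}$.

To find the strength, note that in any frame $|M\rangle$ is the equal-weight sum of the determinants $|Y\rangle$ in which $M$ valence orbitals are doubly occupied. Let $z_k=0,1$ denote these pair occupations. They have mean $M/\Omega$, and for $k\ne k'$

$$\langle z_k(1-z_{k'})\rangle=\zeta\equiv\frac{M(\Omega-M)}{n(n+1)} .$$

The strength is the variance of $2\sum_k(2k-n)z_k$. The low frequency response is thus

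$$S(F_Q,\omega)=S_0\,\delta(\omega-\Delta),\qquad S_0=\tfrac43(n+2)M(\Omega-M). \tag{6}$$

No strength remains at $2\Delta$. In this trap the precursor of the Goldstone mode is fully collective at arbitrarily weak coupling.

Next we consider the spin-dipole mode. The occupied orbitals of $|Y\rangle$ form a Young diagram in the $(k,l)$ plane, whose row $l$ has length $r_l=n-l+z_{n-l}$. We write $K=\overline{K_\varphi}$ with

$$K_\varphi=\Delta(E_0-C_x-C_y).$$

On $|Y\rangle$, the operators $C_x$ and $C_y$ give the sums of the squared column and row lengths. These add up to $E_0$, so $K_\varphi|Y\rangle=0$.

The $j=1$ part of $\sqrt2F_D$ is $D^\dagger=\sum_i\sigma_ia^\dagger_{x,i}$. It is a linear combination of its components along the rotated axes, and $K_\varphi$ treats these axes alike. We may therefore take $x$ along a rotated axis. Then

$$D^\dagger|Y\rangle=\sum_l\sqrt{r_l}\,|Y,l\rangle,\qquad |Y,l\rangle=|Y,l,\uparrow\rangle-|Y,l,\downarrow\rangle,$$

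where $|Y,l,\sigma\rangle=c^\dagger_{r_l,l,\sigma}c_{r_l-1,l,\sigma}|Y\rangle$ has the last atom of row $l$ moved one step outward.

Let $m_l$ be the number of rows of length $r_l$. In $|Y,l,\uparrow\rangle$ the diagonal part of $C_x$ is lowered by $m_l$, and that of $C_y$ is unchanged. In an off-diagonal term, the $\downarrow$ atom must move outward and the $\uparrow$ atom inward. For $C_x$, the excited atom must then return to its place, while a $\downarrow$ atom is excited in a row of the same length. For $C_y$, the $\downarrow$ atom must move to a strictly shorter row. The $\uparrow$ atom would have to move from that row to the longer one, and its target is always occupied. Consequently

$$K_\varphi|Y,l\rangle=\Delta\Big(m_l|Y,l\rangle+\sum_{l':\,r_{l'}=r_l}|Y,l'\rangle\Big). \tag{7}$$

At most two nonempty rows have the same length. A single row gives the eigenvalue $2\Delta$. Two equal rows give $2\Delta$ for the difference of the two states and $4\Delta$ for their sum.

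Now split $D^\dagger=D_+^\dagger+D_-^\dagger$ into the transitions $n\to n+1$ and $n-1\to n$. Of two equal rows, one ends in the valence shell and the other in the core. Hence $(D_+^\dagger-D_-^\dagger)|Y\rangle$ contains only single rows and differences. This holds in every frame, so

$$K\,(D_+^\dagger-D_-^\dagger)|M\rangle=2\Delta\,(D_+^\dagger-D_-^\dagger)|M\rangle . \tag{8}$$

*There is an exact spin-dipole mode at $\omega=1+2\Delta$ for every even $N$.* The squared norms of $D_+^\dagger|M\rangle$ and $D_-^\dagger|M\rangle$ are $M(n+2)$ and $(\Omega-M)n$, which add up to $N$. The state in Eq. (8) therefore carries the fraction

$$Z=\left[\frac{M(n+2)-(\Omega-M)n}{N}\right]^2 \tag{9}$$

of the total strength $N/2$. For a closed shell it carries all of it.

The rows $l$ and $l+1$ both have length $n-l$ with probability $\zeta$. The eigenvalue $4\Delta$ of $K_\varphi$ thus has weight $\zeta\sum_{l<n}2(n-l)/(N/2)=2M(\Omega-M)/N$ in $D^\dagger|M\rangle$. The components along the two rotated axes do not interfere, by parity. The mean of $K$ is then $2\Delta+4\Delta M(\Omega-M)/N$, and the remaining fraction $1-Z$ of the strength has its centroid at

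$$\omega=1+2\Delta+\frac{N}{n(n+2)}\,\Delta . \tag{10}$$

The same diagrams give the quadrupole centroid near $2\omega_T$. In the frame $\varphi$, the $j=2$ part of $F_Q$ is

$$\tfrac12\cos2\varphi\sum_i(a_x^{\dagger2}-a_y^{\dagger2})_i-\sin2\varphi\sum_i(a_x^\dagger a_y^\dagger)_i .$$

The first sum commutes with $K_\varphi$ and produces no shift. The second moves the last atom of a diagonal from $(k,l)$ to $(k+1,l+1)$, with weight $(k+1)(l+1)$. This weight equals the sum of the orbital energies along the diagonal, so the total strength is $E_0$.

$C_x$ conserves the row occupations of each spin and the total column occupations. These numbers distinguish all the excited determinants, and the same is true for $C_y$. Only diagonal elements therefore contribute.

The move lowers $C_x$ by $1+z_k-z_{k+1}$ for $k<n$, and by 1 for $k=n$. The excess over 1 contributes $\zeta$ on average for moves that leave the valence shell, which require $z_k=1$, and for moves that enter it, which require $z_{k+1}=0$. It averages to zero for the moves $n-1\to n+1$. For both spins together, the weighted excess is $4\zeta\sum_{k<n}(k+1)(n-k)=S_0/2$. Adding the equal contribution of $C_y$ and using $\overline{\sin^22\varphi}=1/2$, we find the centroid

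$$\omega=2+\Delta\left(1+\frac{S_0}{2E_0}\right). \tag{11}$$

We now turn to large shells, where the complete line shapes can be found. The limit $n\to\infty$ is taken after the weak coupling limit. Put $v^2=1-u^2=M/\Omega$, and let $|\mathrm{BCS}\rangle\propto\exp(v\eta^\dagger/u)|c\rangle$. This is a superposition of ground states, so $K|\mathrm{BCS}\rangle=0$. Normal ordering in the corresponding quasi particles therefore gives

$$K=K_{11}+K_{22}+K_{31}+K_{13},$$

where the subscripts count creation and annihilation operators. On two quasi particle states, $K_{13}$ vanishes and $K_{11}+K_{22}$ is the RPA matrix, whose backward couplings are zero here.

$K$ conserves the sum of $|\nu-n|$ over the quasi particles, so only the shells $|\nu-n|\le2$ take part. Below, $\simeq$ denotes equality on these shells up to a relative error $O(n^{-1/2})$ in the Hilbert–Schmidt norm. All estimates are uniform in $M$.

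By Eq. (1), a density matrix $\rho$ produces the Hartree field $-2\Delta\Lambda\rho$, and a pair amplitude $\kappa$ produces the pairing field $-2\Delta P\kappa$, where

$$\Lambda\rho=\overline{(\mathrm{Tr}_y\,\rho)\otimes1_y},\qquad P\kappa=\overline{\kappa^{T_x}} . \tag{12}$$

Here $T_x$ transposes the $x$ indices only. In the state $|\mathrm{BCS}\rangle$, $\mathrm{Tr}_y\,\rho=n-k+v^2$ for $k\le n$. Using this expression also for $k=n+1$ and $n+2$ changes at most two diagonal entries per shell. The single particle energies in $K$ are thus $\simeq\Delta(\nu-n+u^2-v^2)$, and the pairing field is $-2\Delta uv\,\Pi_n$. The quasi particle energies are

$$\epsilon_n=\Delta,\qquad \epsilon_{n\pm i}\simeq\Delta\,[\,i\pm(u^2-v^2)],\quad i=1,2 . \tag{13}$$

Between two quasi particle states with $S_z=0$, Wick's theorem gives

$$\langle\Psi'|K_{22}|\Psi\rangle=-2\Delta\left[(\kappa',P\kappa)+(\tilde\kappa',P\tilde\kappa)+(\rho'_\uparrow,\Lambda\rho_\downarrow)+(\rho'_\downarrow,\Lambda\rho_\uparrow)\right]. \tag{14}$$

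The matrices $\kappa$, $\tilde\kappa$ and $\rho_\sigma$ are the amplitudes of $c_\downarrow c_\uparrow$, $c_\uparrow^\dagger c_\downarrow^\dagger$ and $c_\sigma^\dagger c_\sigma$ between $|\Psi\rangle$ and $|\mathrm{BCS}\rangle$, and $(A,B)=\mathrm{Tr}A^\dagger B$.

Let $f=a_x^\dagger$ for $j=1$ and $f=a_x^{\dagger2}-a_y^{\dagger2}$ for $j=2$. In the rotated frame, the partial trace in Eq. (12) keeps only the term $\cos(j\varphi)\,a_x^{\dagger j}$ of $f\Pi_\nu$, restricted to $k\le\nu$. The restriction affects a bounded number of entries. Averaging over $\varphi$ then gives

$$\Lambda(f\Pi_\nu)\simeq2^{-j}f .$$

For the spin-dipole states the pair amplitudes are antisymmetric, and $P$ annihilates them. For the quadrupole, define

$$A_1=f\Pi_\nu+(f\Pi_\nu)^T,\qquad A_2=2(a_x^\dagger a_x-a_y^\dagger a_y)\Pi_{\nu+1}.$$

These matrices have equal norms. In the rotated frame, $T_x$ leaves their $\cos2\varphi$ parts unchanged and interchanges their $\sin2\varphi$ parts. Hence

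$$PA_1=PA_2=\tfrac12(A_1+A_2).$$

To leading order, $K_{11}+K_{22}$ thus closes on a few states, which we label by the shells of the two quasi particles. For the spin-dipole they are the normalized pieces $(n+1,n)$ and $(n,n-1)$ of $F_D|\mathrm{BCS}\rangle$. For the quadrupole they are

$$(n+2,n),\quad(n+1,n+1),\quad(n+1,n-1),\quad(n-1,n-1),\quad(n,n-2).$$

The first, third and fifth are the normalized pieces of $F_Q|\mathrm{BCS}\rangle$. The other two have a pair with wave function $A_2$ added or removed.

A transition out of the valence shell has $\|\rho_\sigma\|=v/\sqrt2$ and $\|\kappa\|=u$. A transition into it has $\|\rho_\sigma\|=u/\sqrt2$ and $\|\tilde\kappa\|=v$. A transition across it has $\|\rho_\sigma\|=1/\sqrt2$. The added and removed pairs have $\|\kappa\|=1$ and $\|\tilde\kappa\|=1$, respectively. All other amplitudes vanish. Finally, $\rho_\downarrow=-\rho_\uparrow$ for the spin-dipole and $\rho_\downarrow=\rho_\uparrow$ for the quadrupole. In units of $\Delta$, Eqs. (13) and (14) give the matrices

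$$\mathsf M_D=\mathrm{diag}(1+2u^2,\;1+2v^2)+w_Dw_D^T, \tag{15}$$

$$\mathsf M_Q=\mathrm{diag}(2+2u^2,\;4u^2,\;2,\;4v^2,\;2+2v^2)-w_Qw_Q^T-b_+b_+^T-b_-b_-^T. \tag{16}$$

Here $w_D=(v,u)$, $w_Q=(v,0,1,0,u)/\sqrt2$, $b_+=(u,1,0,0,0)$ and $b_-=(0,0,0,1,v)$. Up to $O(1/n)$, the vectors $w$ are the normalized states produced by the external field.

We must still bound $K_{31}$, the coupling that the RPA omits. The block of $P$ connecting the shells $(\nu_1,\nu_2)$ and $(\nu_3,\nu_4)$ of equal total energy has the squared Hilbert–Schmidt norm

$$(2\pi)^2\int d^2r\,d^2r'\prod_{i=1}^4\Pi_{\nu_i}(\mathbf r,\mathbf r').$$

By Hölder's inequality, this is bounded by the largest of its values for four equal shells. From the eigenvalues found above, these values are $\sum_{p+q\le\nu}\beta_p^2\beta_q^2=O(\ln^2n)$, since $\beta_p^2=O(1/p)$. The Bogoliubov transformation has bounded coefficients, so the coefficient tensor $t$ of $K_{31}$ has Hilbert–Schmidt norm $O(\Delta\ln n)$.

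Each of our states has a two quasi particle amplitude matrix $B$ with operator norm $O(n^{-1/2})$. $K_{31}$ maps it to the antisymmetrized product $tB$, whose norm is $O(\Delta\,n^{-1/2}\ln n)$. The error made by replacing $K/\Delta$ with $\mathsf M$ on these states is therefore $O(n^{-1/2}\ln n)$. By Duhamel's formula, the error in $e^{-i\tau K/\Delta}$ is at most $|\tau|$ times as large.

To return to fixed $N$, let $|\Phi\rangle$ be the normalized part of $F|M\rangle$ with $j$ additional quanta. Each piece of $F$ has the same norm on $|M\rangle$ as on $|\mathrm{BCS}\rangle$, because the two states have the same one-body density matrix. The overlaps of $|\Phi\rangle$ with our basis states are thus $\sqrt{W}\,[w+O(1/n)]$, where $W=|\langle M|\mathrm{BCS}\rangle|^2$. Since $W$ is the maximum of a binomial distribution with $\Omega$ trials, $W^{-1}=O(\sqrt n)$. Taking the overlap of the evolved state with $|\Phi\rangle$ and dividing by $\sqrt W$, we obtain

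$$\langle\Phi|e^{-i\tau K/\Delta}|\Phi\rangle=w^Te^{-i\tau\mathsf M}w+O\!\left[(1+|\tau|)\,n^{-1/4}\ln n\right]. \tag{17}$$

The left side is the Fourier transform of the normalized strength function in the variable $(\omega-j)/\Delta$. By Lévy's continuity theorem, this distribution converges at fixed filling to the spectral distribution of $\mathsf M$ in the state $w$. *The RPA thus becomes exact, and the lines are sharp on the scale of $\Delta$.*

Equation (15) can be rewritten as $\mathsf M_D=2+bb^T$ with $b=(u,v)$. The spin-dipole response of a large shell is therefore

$$S(F_D,\omega)\to\frac N2\left[(1-4u^2v^2)\,\delta(\omega-1-2\Delta)+4u^2v^2\,\delta(\omega-1-3\Delta)\right]. \tag{18}$$

The positions of the two lines do not depend on the filling. The weight of the upper line is the square of the pairing field in units of $\Delta$. At half filling, the closed-shell line at $1+2\Delta$ has lost all its strength.

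The quadrupole response near $2\omega_T$ consists of at most five lines, at $\omega=2+\xi\Delta$ with $\xi$ an eigenvalue of $\mathsf M_Q$. Their weights are the squared overlaps of the eigenvectors with $w_Q$. At half filling only three are excited, and they solve $4\xi^3-18\xi^2+23\xi-8=0$.

These limits can be checked against the finite-$N$ results. Equation (18) agrees with Eqs. (9) and (10) as $n\to\infty$, and $w_Q^T\mathsf M_Qw_Q=1+u^2v^2$ agrees with Eq. (11). For the in-phase dipole, the same rules give $\mathsf M=1-w_Dw_D^T$, so the center-of-mass mode is unshifted, as it must be.

In conclusion, we have obtained the quadrupole and spin-dipole modes of a weakly paired gas in a pancake trap directly from the many-body problem. The excitation gap and Eqs. (4), (6) and (8)–(11) hold for every even open-shell $N$. Equations (16) and (18) give the complete fragmentation of the normal modes for large $N$. The analysis does not cover strong pairing or finite temperature, nor the spherical trap of Ref. [3], where the Hartree field splits the valence shell. Since $2\Delta$ is the binding energy of two atoms in the same trap, the predictions have no free parameter. A weak modulation of the trap ellipticity in the experiments of Ref. [2] should show a single low frequency resonance at half this binding energy for each even open-shell atom number.
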